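\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{On tilting complexes over tensor products: a proof by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ten}{\otimes}
\newcommand{\dA}{\cD(A)}
\newcommand{\dB}{\cD(B)}
\newcommand{\dAB}{\cD(A \ten B)}
\newcommand{\thick}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Ladkani's theorem on tilting complexes of the
form $\bigoplus_i T_i \ten_k U_i$ over a tensor product of two algebras.
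It uses neither total Hom complexes nor a K\"unneth formula. Instead,
the five lemma reduces the computation of morphisms to the case where
the first algebra is the ground ring and its complexes are shifts of
that ring, and there the assertion is the hypothesis. The ground ring is
an arbitrary commutative ring, and each projectivity assumption of the
original theorem is weakened to flatness.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is a construction of derived equivalences. By
Rickard's Morita theorem~\cite{Rickard89}, the rings derived equivalent
to a given one are the endomorphism rings of its tilting complexes.
Rickard also showed~\cite[Theorem~2.1]{Rickard91} that, under suitable
assumptions over the ground ring $k$, the tensor product of a tilting
complex $T$ over $A$ and a tilting complex $U$ over $B$ is a tilting
complex over $A \ten_k B$.

Ladkani~\cite[Theorem~1]{Ladkani} discovered that $T$ may be allowed to
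vary from one summand $U_i$ of $U$ to another. From the resulting
tilting complexes $\bigoplus_i T_i \ten_k U_i$ he obtained derived
equivalences between truncated path algebras, commutative grids and
certain Auslander algebras, his ``lines'', ``rectangles'' and
``triangles''. Fosse~\cite{Fosse} has since recovered the equivalence of
lines and rectangles over a field by tilting mutation, but we know of no
other published proof of the general theorem.

The main task is to compute the morphisms between two complexes of the
form $X \ten_k W$. Ladkani does so on the level of complexes. He
identifies the total Hom complex with a tensor product of two Hom
complexes, correcting signs so that the differentials agree, checks that
one factor has projective terms, and proves a K\"unneth formula in order
to pass to cohomology \cite[Lemmas~2.1--2.3, 2.5, 2.6]{Ladkani}. Related
computations appear in~\cite[Chapter~6]{KZ98} and, for change of rings,
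in~\cite{Gnedin}. One can write this argument more compactly with
derived Hom and derived tensor functors, but its tasks stay the same: to
construct a comparison map of complexes, to prove it invertible, to
compute the cohomology of a tensor product, and to follow compositions
through these identifications.

We work only with morphisms in the derived categories. The tensor
product is a bifunctor, so there is a map
\[
\Hom_{\dA}(X,Y) \ten_k \Hom_{\dB}(W,W') \longrightarrow
\Hom_{\cD(A \ten_k B)}(X \ten_k W, Y \ten_k W')
\]
which involves no signs and respects composition by construction. We
keep $W$ and $W'$ fixed and show that this map is bijective by
d\'evissage \emph{over two different rings}. D\'evissage in $X$ over $A$
reduces to $X=A$. At that point neither side depends on the action of
$A$ on $Y$, so we may continue by d\'evissage in $Y$ over $k$. This
leaves only $Y=k[r]$, where there is nothing to compute.

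Thus the comparison of Hom complexes, the K\"unneth formula and the
verification of its hypotheses all give way to one elementary lemma,
which we prove in full. The same lemma justifies replacing the $U_i$ by
projective resolutions. The argument needs only flatness
where~\cite{Ladkani} assumes projectivity. Flatness hypotheses also
appear in the geometric analogue of Rickard's theorem given by Buchweitz
and Hille~\cite[\S 2]{BH13}.

D\'evissage itself is classical. The use of the five lemma on generators
is familiar from Beilinson~\cite{Beilinson78}, the version with direct
sums is Keller's principle of infinite d\'evissage~\cite{Keller98}, and
the telescope in its proof is that of B\"okstedt and Neeman~\cite{BN93}.
The formula for the morphisms and the short argument for generation are
Ladkani's \cite[Proposition~2.7, Lemma~2.8]{Ladkani}. Our contribution
is the route to that formula. No result of~\cite{Ladkani}
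or~\cite{Rickard91} is used.

Section~\ref{sec:results} contains the statements, and
Section~\ref{sec:proof} the whole proof of the theorem.
Section~\ref{sec:example}, which is not needed for that proof, shows by
an example that the flatness of the endomorphism algebra cannot be
dropped.

\section{The results}
\label{sec:results}

\subsection{Tensor products of tilting complexes}

Throughout, $k$ is a commutative ring, $\ten$ stands for $\ten_k$, and
modules are right modules. For a ring $R$, let $\cD(R)$ be the derived
category of all $R$-modules. We write $\thick{X}$ for the smallest thick
subcategory containing an object $X$, where \emph{thick} means
triangulated and closed under isomorphisms and direct summands.

A bounded complex of finitely generated projective modules is called
\emph{strictly perfect}. The objects of $\cD(R)$ isomorphic to such
complexes form the subcategory $\per R = \thick{R}$. A complex $T$ is
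\emph{tilting} if $\thick{T} = \per R$ and $\Hom_{\cD(R)}(T,T[r])=0$ for
all $r \neq 0$.

\begin{thm} \label{t:main}
Let $A$ and $B$ be $k$-algebras, with $B$ flat over $k$. Let
$U = U_1 \oplus \dots \oplus U_n$ be a bounded above complex of
$B$-modules such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
$U$ is tilting;
\item
every term of $U$ is flat over $k$;
\item \label{i:End}
$\End_{\dB}(U)$ is flat over $k$.
\end{enumerate}
Let $T_1, \dots, T_n$ be tilting complexes over $A$. Suppose that for
each pair $(i,j)$ with $\Hom_{\dB}(U_j,U_i) \neq 0$ we have
$\Hom_{\dA}(T_j,T_i[r]) = 0$ for all $r \neq 0$.

Then
\[
V = (T_1 \ten U_1) \oplus \dots \oplus (T_n \ten U_n)
\]
is a tilting complex over $A \ten B$, and $\End_{\dAB}(V)$ is isomorphic
to the matrix algebra $(M_{ij})_{1 \leq i,j \leq n}$ with entries
\[
M_{ij} = \Hom_{\dA}(T_j,T_i) \ten \Hom_{\dB}(U_j,U_i)
\]
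and products $M_{ij} \ten M_{jl} \to M_{il}$ given by
$(f \ten g)(f' \ten g') = ff' \ten gg'$.
\end{thm}

Ladkani's theorem is this statement with ``projective'' in place of each
of the three occurrences of ``flat'', so it is a special case. As in his
version, nothing is assumed about $A$ or the terms of the $T_i$ as
$k$-modules.

\subsection{The flatness hypothesis}

Condition~(\ref{i:End}) is what makes the five lemma available, and it
is not merely a requirement of the method.

\begin{prop} \label{p:example}
Theorem~\ref{t:main} is false without condition~{\rm(\ref{i:End})}, even
when $k=\bZ$, all the $T_i$ equal $A$, and $B$ and the terms of $U$ are
free of finite rank over $k$.
\end{prop}

\section{Proof of Theorem~\protect{\ref{t:main}}}
\label{sec:proof}

Let $\cD^-(R) \subseteq \cD(R)$ consist of the complexes whose
cohomology is bounded above. Tensor products of complexes carry the
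usual differential, for which $X[r] \ten W = (X \ten W)[r]$. We use two
basic facts on derived categories.
\begin{itemize}
\item[(P)]
If $P$ is strictly perfect over $R$, then $\Hom_{\cD(R)}(P,Z)$ is the
group of chain maps $P \to Z$ modulo homotopy. In particular, it
commutes with direct sums in $Z$.
\item[(F)]
If $W$ is a bounded above complex of $B$-modules with $k$-flat terms,
then $- \ten W$ preserves quasi-isomorphisms. So for any $k$-algebra
$A$, including $A=k$, it is a triangulated functor $\dA \to \dAB$
commuting with direct sums.
\end{itemize}
In this section $B$ is flat over $k$, so (F) applies to every strictly
perfect complex over $B$.

An additive functor from $\cD(R)$ to abelian groups, covariant or
contravariant, is called \emph{homological} if it takes triangles to
long exact sequences.

\begin{lemma}[D\'evissage] \label{l:dev}
Let $\theta : F \to G$ be a morphism of homological functors on $\cD(R)$
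such that $\theta_{R[r]}$ is bijective for all $r \in \bZ$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{i:finite}
$\theta_Z$ is bijective for all $Z \in \per R$.
\item \label{i:infinite}
If $F$ and $G$ are covariant and commute with direct sums, then
$\theta_Z$ is bijective for all $Z \in \cD^-(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cS$ consist of those $Z$ for which every $\theta_{Z[r]}$ is
bijective. It contains $R$, and it is thick by the five lemma. This
proves~(\ref{i:finite}).

In case~(\ref{i:infinite}), $\cS$ is also closed under direct sums, so
it contains the free modules and hence all bounded complexes of them.
Any $Z \in \cD^-(R)$ is isomorphic to a bounded above complex $L$ of
free modules. The terms of $L$ in degrees $\geq -m$ form a bounded
subcomplex $L_m$. With $\iota$ given by the inclusions
$L_m \subseteq L_{m+1}$, the exact sequence
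\[
0 \longrightarrow \bigoplus_{m \geq 0} L_m \xrightarrow{\,1-\iota\,}
\bigoplus_{m \geq 0} L_m \longrightarrow L \longrightarrow 0
\]
shows that $L \in \cS$.
\end{proof}

Let $W$ and $W'$ be strictly perfect over $B$. By (P), a morphism
$g : W \to W'$ in $\dB$ is a homotopy class of chain maps, so it defines
a natural transformation $1 \ten g$ between the functors $- \ten W$ and
$- \ten W'$ of~(F). For $f : X \to Y$ in $\dA$, put
\[
f \boxtimes g = (1_Y \ten g) \circ (f \ten 1_W) :
X \ten W \longrightarrow Y \ten W' .
\]
This is $k$-bilinear in $f$ and $g$, and naturality gives
\begin{equation} \label{e:comp}
(f \boxtimes g) \circ (f' \boxtimes g') = ff' \boxtimes gg'
\end{equation}
for composable pairs of morphisms.

\begin{prop} \label{p:hom}
Let $W$ and $W'$ be strictly perfect over $B$. Suppose that
$\Hom_{\dB}(W,W'[r])=0$ for all $r \neq 0$ and that
$E = \Hom_{\dB}(W,W')$ is flat over $k$. Then
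\[
\mu_{X,Y} : \Hom_{\dA}(X,Y) \ten E \longrightarrow
\Hom_{\dAB}(X \ten W, Y \ten W'), \quad
f \ten g \mapsto f \boxtimes g,
\]
is bijective for all $X \in \per A$ and $Y \in \cD^-(A)$.
\end{prop}
\begin{proof}
The source and the target are homological functors of each of $X$ and
$Y$, the source because $E$ is flat and the target by (F). The map $\mu$
is natural by~\eqref{e:comp}.

\emph{Step 1: reduction to $X=A$.}
By Lemma~\ref{l:dev}(\ref{i:finite}) over the ring $A$, it suffices to
treat $X=A[r]$. Shifting both $X$ and $Y$ by $-r$, we may take $X=A$.

\emph{Step 2: reduction to $A=k$.}
The complex $A \ten W$ is obtained from $W$ by extension of scalars
along $B \to A \ten B$. Hence it is strictly perfect, and restriction
along $w \mapsto 1 \ten w$ identifies $(A \ten B)$-linear chain maps and
homotopies out of $A \ten W$ with $B$-linear ones out of $W$. By (P),
$\mu_{A,Y}$ is therefore the map
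\begin{equation} \label{e:base}
\h^0(Y) \ten E \longrightarrow \Hom_{\dB}(W, Y \ten W'), \quad
[y] \ten [g] \mapsto [\, w \mapsto y \ten g(w) \,] .
\end{equation}
The algebra $A$ does not occur here: this is the map $\mu_{k,Y}$ for the
algebra $k$, with $Y$ viewed as an object of $\cD^-(k)$.

\emph{Step 3: reduction to $Y=k[r]$.}
Both sides of~\eqref{e:base} are homological functors of $Y \in \cD(k)$.
Both commute with direct sums, the right side by (P) and (F). By
Lemma~\ref{l:dev}(\ref{i:infinite}) over the ring $k$, it suffices to
treat $Y=k[r]$. Then~\eqref{e:base} reads
\[
\h^0(k[r]) \ten E \longrightarrow \Hom_{\dB}(W,W'[r]) .
\]
For $r \neq 0$ both sides vanish, and for $r=0$ it is the identity of
$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{We may assume that the $U_i$ are strictly perfect.}
Indeed, $U_i \in \thick{U} = \per B$, so by (P) there is a
quasi-isomorphism $q : W_i \to U_i$ with $W_i$ strictly perfect. By (F),
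the induced map
\[
\h^0(Y \ten W_i) \longrightarrow \h^0(Y \ten U_i)
\]
is a morphism of homological functors of $Y \in \cD(k)$ that commute
with direct sums. For $Y=k[r]$ it is the bijection $\h^r(q)$. By
Lemma~\ref{l:dev}(\ref{i:infinite}) it is bijective for every
$Y=T_i[r]$, which means that the $(A \ten B)$-linear chain map
$1 \ten q : T_i \ten W_i \to T_i \ten U_i$ is a quasi-isomorphism. So
replacing $U_i$ by $W_i$ preserves the hypotheses, and changes $V$ and
the algebra $(M_{ij})$ only up to isomorphism.

\emph{Morphisms.}
The $k$-module $\Hom_{\dB}(U_j,U_i[r])$ is a direct summand of
$\Hom_{\dB}(U,U[r])$, so it vanishes for $r \neq 0$ and is flat for
$r=0$. Proposition~\ref{p:hom} thus gives isomorphisms
\[
\Hom_{\dA}(T_j,T_i[r]) \ten \Hom_{\dB}(U_j,U_i) \xrightarrow{\sim}
\Hom_{\dAB}\bigl(T_j \ten U_j, (T_i \ten U_i)[r]\bigr) .
\]
For $r \neq 0$ one of the two factors on the left is zero by hypothesis,
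whence $\Hom_{\dAB}(V,V[r])=0$. For $r=0$ these maps assemble to a
$k$-linear bijection $(M_{ij}) \to \End_{\dAB}(V)$, which is
multiplicative by~\eqref{e:comp}.

\emph{Generation.}
The preimage of a thick subcategory under a triangulated functor $\Phi$
is thick, so $\thick{Z}=\thick{Z'}$ implies
$\thick{\Phi Z} = \thick{\Phi Z'}$. Applying the functor $- \ten U_i$ to
$\thick{T_i}=\thick{A}$, we get
$\thick{T_i \ten U_i} = \thick{A \ten U_i}$ for each $i$. The functor
$A \ten -$ is triangulated on the homotopy category of strictly perfect
complexes over $B$, which is equivalent to $\per B$ by (P). Applying it
to $\thick{U}=\thick{B}$, we conclude that
\[
\thick{V} = \thick{A \ten U} = \thick{A \ten B} = \per(A \ten B) .
\qedhere
\]
\end{proof}

\section{Proof of Proposition~\protect{\ref{p:example}}}
\label{sec:example}

We use a tilting complex over a hereditary order, of the kind studied by
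K\"onig and Zimmermann~\cite{KZ96}. Let $k=\bZ$, fix a prime $p$, and
put
\[
B = \begin{pmatrix} \bZ & \bZ \\ p\bZ & \bZ \end{pmatrix},
\]
with diagonal idempotents $e_1$ and $e_2$. The rows $P_1 = (\bZ,\bZ)$
and $P_2 = (p\bZ,\bZ)$ are projective $B$-modules, and
$P_2 \subset P_1$. Let $U_1=P_1$, and let $U_2$ be the complex
$P_2 \hookrightarrow P_1$ in degrees $-1$ and $0$, which resolves
$S=P_1/P_2$.

The complex $U = U_1 \oplus U_2$ is isomorphic in $\dB$ to the module
$N = P_1 \oplus S$, of projective dimension at most one. The group
$\Ext^1_B(N,N)=\Ext^1_B(S,N)$ is the cokernel of the map
$Ne_1 \to Ne_2$ given by the matrix unit $e_{12}$. It vanishes, since
$P_1e_1 \to P_1e_2$ is bijective and $Se_2=0$. Moreover $\thick{U}$
contains $P_1$ and $S$, hence $P_2$. So $U$ is tilting.

Now take $A = \bZ/p\bZ$ and $T_1=T_2=A$. Every hypothesis of
Theorem~\ref{t:main} other than~(\ref{i:End}) holds, but
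\[
\Hom_{\dAB}\bigl(A \ten U_1, (A \ten U_2)[-1]\bigr) \simeq
\ker(A \ten p\bZ \to A \ten \bZ) \simeq \bZ/p\bZ ,
\]
so $V$ is not tilting. \qed

\end{document}
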